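\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ib}{i\bar{j}}
\newcommand{\dd}{\partial\bar{\partial}}

\title{A barrier proof of the regularity of the Kähler-Einstein potential at strictly pseudoconvex points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of S. Gontard on the boundary regularity of the Kähler-Einstein potential, and on the limit of its bisectional curvatures, at a strictly pseudoconvex point. The proof rests on an explicit barrier and a rescaling. It does not use the completeness of the metric, and it gives every Hölder exponent below $1$.
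\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\mathbb{C}^n$, $n\geq 2$, be a domain. A Kähler-Einstein metric of Ricci curvature $-(n+1)$ is obtained on $\Omega$ from any smooth strictly plurisubharmonic function $g$ such that
\begin{equation}\label{MA}
\Det\left(g_{\ib}\right)=e^{(n+1)g}.
\end{equation}
For bounded strictly pseudoconvex domains with regular enough boundary, S.-Y. Cheng and S.-T. Yau \cite{CY} solved this equation in 1980 under the condition
\begin{equation}\label{BV}
g(z)\longrightarrow+\infty\quad\text{as $z$ tends to a point of $\partial\Omega$}.
\end{equation}
Their metric is complete, and with the help of the approximate solutions of C. Fefferman \cite{Fef} they showed that $e^{-g}\in\Cl^{n+1+\delta}(\overline{\Omega})$ for $\delta<\frac12$. For smooth boundaries, J. Lee and R. Melrose \cite{LM} reached the optimal range $\delta<1$. Q. Han and X. Jiang \cite{HJ} treated a smooth piece of the boundary of a bounded strictly pseudoconvex domain of class $\Cl^7$.

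When strict pseudoconvexity is known only near one point, the result of \cite{CY} was localized by J. Bland \cite{Bla} under an extra condition on that point. S. Gontard \cite[Theorems 1 and 2]{Gon} removed this condition. He assumes that the metric is complete and that the boundary is locally of class $\Cl^k$ with $k\geq\max(2n+9,3n+6)$, and obtains the exponents $\delta<\frac12$ together with the limit of the curvatures. The purpose of this paper is a simpler proof of his two theorems. It gives them in the following slightly stronger form.

\begin{thm}\label{Reg}
Let $\Omega\subset\mathbb{C}^n$, $n\geq2$, be a domain, bounded or not, whose boundary is strictly pseudoconvex and of class $\Cl^k$, $k\geq 3n+5$, near a point $q\in\partial\Omega$. Let $g$ be a smooth strictly plurisubharmonic function on $\Omega$ that satisfies \eqref{MA}, and that satisfies \eqref{BV} near $q$. Then there is a ball $U$ centered at $q$ such that
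$$\forall\delta\in[0,1[,\qquad e^{-g}\in\Cl^{n+1+\delta}\left(\overline{\Omega\cap U}\right).$$
\end{thm}

Write $\langle\cdot\,;\cdot\rangle_{g,z}$, $|\cdot|_{g,z}$ and $Bis_{g,z}$ for the scalar product, the norm and the holomorphic bisectional curvature of the metric $(g_{\ib})$ at $z$.

\begin{thm}\label{Curv}
Under the hypotheses of Theorem \ref{Reg},
$$\Theta_g(z):=\sup_{X,Y\neq0}\left|Bis_{g,z}(X,Y)+1+\frac{\left|\langle X;Y\rangle_{g,z}\right|^2}{|X|_{g,z}^2|Y|_{g,z}^2}\right|\underset{z\to q}{\longrightarrow}0.$$
\end{thm}

(The denominator is the one used in the proof of \cite[Theorem 2]{Gon}. Its exponents are misprinted in the statement there.)

As in \cite{CY,Bla,Gon}, we study $u=g+\Log r$, where $r$ is Fefferman's defining function. The proof in \cite{Gon} starts from Bland's comparison of the exact and the approximate metrics. It then localizes the differential inequality of \cite{CY} for $|\nabla u|^2$, applies a generalized maximum principle three times, and integrates the gradient bound to estimate $u$. We need none of these steps. The new point is that the single function
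$$\epsilon\Log\left(1+\lambda\left(r^s+|z-p|^{2n+2}+\tau r^{-1/2}\right)\right)$$
is a local barrier for both $u$ and $-u$. It gives $u=O(r^s)$ for every $s<n+1$, by the ordinary maximum principle, before anything is known about the derivatives of $g$. The derivatives are then controlled by an interior estimate in rescaled coordinates. Apart from basic facts on harmonic functions, the only result on elliptic equations that we quote is the linear interior Schauder estimate.

The other ideas are borrowed. The role of the powers $r^\alpha$, $-1<\alpha<n+1$, for the linearized equation is known from \cite{LM}. The rescaling is that of S. Pinchuk \cite{Pin} and is close to the charts of \cite{CY}; K.-T. Kim and J. Yu \cite{KY} used scaling to study the Bergman curvatures. The interior estimate, Proposition \ref{Stab}, is a case of the small perturbation theorem of O. Savin \cite{Sav}, which Y. Wang \cite{Wan} applied to the complex Monge-Ampère equation. We prove this case directly, by the doubling of variables of H. Ishii and P.-L. Lions \cite{IL} followed by the iteration of L. Caffarelli \cite{Caf}. These two tools are combined for another equation in \cite{IS}, and a cut-off term is absorbed in a way similar to ours in \cite{DHH}.

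Section 1 fixes the notations, and Section 2 gives Fefferman's construction with a count of derivatives. Section 3 contains the barrier argument, the interior estimate, and the proof of the two theorems.

\section{Preliminaries and notations}

A \emph{solution} is a smooth strictly plurisubharmonic function satisfying \eqref{MA}. Defining functions of $\Omega$ are taken positive inside $\Omega$. We denote Euclidean balls by $B(p,\rho)$ and real derivatives of order $m$ by $D^m$. The letter $C$ stands for a constant that may change from line to line.

The determinant is monotone on nonnegative Hermitian matrices. Hence, if $f-f'$ has a local maximum at a point where $(f_{\ib})\geq0$, then
\begin{equation}\label{Max}
\Det(f_{\ib})\leq\Det(f'_{\ib})\quad\text{at that point}.
\end{equation}

Let $w$ be strictly plurisubharmonic. We write $|\nabla f|_w$ for the length of $\partial f$ in the metric $(w_{\ib})$. If $x_1,\dots,x_n$ are the eigenvalues of $(f_{\ib})$ relative to $(w_{\ib})$, we set $\Delta_wf:=\sum x_i$ and $|\dd f|_w^2:=\sum x_i^2$. When $|\dd f|_w\leq\frac12$, the function $w+f$ is strictly plurisubharmonic, and $|\Log(1+x_i)-x_i|\leq x_i^2$ gives
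\begin{equation}\label{Tay}
\left|\Log\frac{\Det(w_{\ib}+f_{\ib})}{\Det(w_{\ib})}-\Delta_wf\right|\leq|\dd f|_w^2.
\end{equation}

We use the Schauder estimate in the following form (see \cite[Corollary 6.3, Theorem 6.17 and Problem 6.1]{GT}).

\begin{prop}\label{Sch}
Let $B'\Subset B$ be balls, $m\geq0$ an integer, and $\mathcal{A}$ a Hermitian matrix function on $B$ with $\mathcal{A}\geq\Lambda^{-1}I$ and $\|\mathcal{A}\|_{\Cl^{m+1/2}(B)}\leq\Lambda$. If $f\in\Cl^{m+3}(B)$ and $\Tr\left(\mathcal{A}\,(f_{\ib})\right)-(n+1)f=h$, then
$$\|f\|_{\Cl^{m+2+1/2}(B')}\leq C\left(\sup\nolimits_B|f|+\|h\|_{\Cl^{m+1/2}(B)}\right),$$
where $C$ depends only on $n,m,\Lambda,B,B'$.
\end{prop}

\section{The approximate Kähler-Einstein potential}

From now on, $\Omega$, $q$ and $g$ are as in Theorem \ref{Reg}. Fefferman's functional is
$$J(\psi):=(-1)^n\Det\begin{pmatrix}\psi&\psi_{\bar j}\\ \psi_i&\psi_{\ib}\end{pmatrix}.$$
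By strict pseudoconvexity, $J(\psi)(q)>0$ for every defining function $\psi$. Taking a Schur complement, we have
\begin{equation}\label{JLog}
J(\psi)=\psi^{n+1}\Det\left((-\Log|\psi|)_{\ib}\right)\quad\text{where }\psi\neq0.
\end{equation}

\begin{prop}[C. Fefferman \cite{Fef}]\label{Feff}
Near $q$, there are a defining function $r$ of class $\Cl^{n+3}$ and a function $b$ of class $\Cl^{n+1}$ such that $J(r)=1+br^{n+1}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Feff}]
For a defining function $\psi$, formula \eqref{JLog} and continuity give
\begin{equation}\label{Jexp}
J(e^f\psi)=e^{(n+1)f}(-1)^n\Det\begin{pmatrix}\psi&\psi_{\bar j}\\ \psi_i&\psi_{\ib}+\psi f_{\ib}\end{pmatrix}.
\end{equation}
We construct, for $l=1,\dots,n+1$, a defining function $\psi\in\Cl^{k-2l}$ with $J(\psi)=1+b\psi^l$ and $b\in\Cl^{k-2l-2}$. The case $l=n+1$ is the proposition, since $k\geq3n+5$. For $l=1$, apply \eqref{Jexp} to any defining function $\psi$ of class $\Cl^k$, with $f=-\frac1{n+1}\Log J(\psi)$.

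Suppose that $\psi$ and $b$ are given for some $l\leq n$. Let $f=h\psi^l$ with $h\in\Cl^{k-2l-2}$, so that
$$\psi f_{\ib}=lf\psi_{\ib}+l(l-1)h\psi^{l-1}\psi_i\psi_{\bar j}+l\psi^l(h_i\psi_{\bar j}+\psi_ih_{\bar j})+\psi^{l+1}h_{\ib}.$$
We compute modulo $\psi^{l+1}\Cl^{k-2l-4}$; in particular $\psi f\equiv f^2\equiv0$. Subtracting multiples of the first column and of the first row turns the matrix in \eqref{Jexp} into
$$\begin{pmatrix}\psi&\psi_{\bar j}\\ (1-l(l-1)f)\psi_i&(1+lf)\psi_{\ib}\end{pmatrix}.$$
Therefore
$$J(e^f\psi)\equiv e^{(n+1)f}(1-l(l-1)f)(1+lf)^{n-1}J(\psi)\equiv1+\big(b+(l+1)(n+1-l)h\big)\psi^l.$$
With $h=-b/((l+1)(n+1-l))$, the function $e^f\psi$ has the required properties for $l+1$.
\end{proof}

On $\Omega$, near $q$, we set
$$w:=-\Log r,\qquad F:=\Log J(r)=O(r^{n+1}),\qquad u:=g-w.$$
By strict pseudoconvexity there are $A,c>0$ such that $(-r_{\ib}+Ar_ir_{\bar j})>cI$ at $q$. So, at any point where a function $\psi$ is positive and has a $2$-jet close enough to the $2$-jet of $r$ at $q$,
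\begin{equation}\label{Pos}
\left((-\Log\psi)_{\ib}\right)\geq\frac c\psi I+(1-A\psi)\left(\frac{\psi_i\psi_{\bar j}}{\psi^2}\right)>0\qquad\text{and}\qquad J(\psi)\geq\frac12.
\end{equation}
In particular $w$ is strictly plurisubharmonic near $q$, with
\begin{equation}\label{Met}
(w_{\ib})^{-1}\leq CrI,\qquad|\nabla w|_w^2\leq1+Cr.
\end{equation}
Finally, \eqref{MA} and \eqref{JLog} give
\begin{equation}\label{Equ}
\Log\frac{\Det(g_{\ib})}{\Det(w_{\ib})}=(n+1)u-F.
\end{equation}

\section{Local boundary regularity}

\subsection{$\Cl^0$ estimate}

For a small $R>0$, we set $W:=\Omega\cap\overline{B(q,2R)}$ and $\Sigma:=\Omega\cap\partial B(q,2R)$. We estimate $u$ at a point $p\in\Omega\cap B(q,R)$, with constants independent of $p$. Note that $|z-p|\geq R$ on $\Sigma$.

\begin{prop}\label{Bdd}
The function $u$ is bounded near $q$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Bdd}]
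Let $\psi:=r+r(p)+|z-p|^4$. If $R$ is small, \eqref{Pos} holds on $W$. By \eqref{BV}, both $g$ and $g+\Log\psi$ attain their minimum on $W$. If the minimum of $g+\Log\psi$ is attained on $\Sigma$, it is at least $\min_Wg+4\Log R$. Otherwise \eqref{Max} and \eqref{JLog} give $(\psi e^g)^{n+1}\geq J(\psi)\geq\frac12$ at a minimum point. Since $\psi(p)=2r(p)$, we get $u(p)\geq-C$ in both cases.

Now let $\psi:=r-\frac12r(p)-R^{-2}(\sup_Wr)|z-p|^2$. The set $W\cap\{\psi>0\}$ contains $p$ and is relatively compact in $\Omega\cap B(q,2R)$, so $g+\Log\psi$ has a maximum point in this set. At that point, \eqref{Max} and \eqref{JLog} give $(\psi e^g)^{n+1}\leq J(\psi)\leq C$. Since $\psi(p)=\frac12r(p)$, we get $u(p)\leq C$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{Dec}
For every $s\in\,]0,n+1[$, we have $|u|\leq Cr^s$ near $q$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Dec}]
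For $\tau,\epsilon,\lambda>0$, set
$$\phi_0:=r^s+|z-p|^{2n+2},\qquad\phi:=\phi_0+\tau r^{-1/2},\qquad v:=\epsilon\Log(1+\lambda\phi).$$
We choose $R$, then $\epsilon$, then $\lambda$, all independent of $p$ and $\tau$, so that $|u|\leq v$ on $W$. Evaluating at $p$ and letting $\tau\to0$ then gives $|u(p)|\leq\epsilon\lambda r(p)^s$, as desired.

\smallskip\noindent$\bullet$ \emph{Choice of $R$.}
We take $R$ so small that, on $W$, $u$ is bounded, $r\leq1$, and
\begin{equation}\label{Lin}
|\nabla\phi|_w+|\dd\phi|_w\leq C\phi,\qquad\Delta_w\phi\leq\mu\phi,\qquad\text{for some }\mu\in\,]0,n+1[.
\end{equation}
Let us check that this is possible. We have $r^\alpha=e^{-\alpha w}$ and $(r^\alpha)_{\ib}=r^\alpha(\alpha^2w_iw_{\bar j}-\alpha w_{\ib})$. Hence, by \eqref{Met},
$$|\nabla r^\alpha|_w+|\dd r^\alpha|_w\leq Cr^\alpha,\qquad\Delta_wr^\alpha\leq\big(\alpha(\alpha-n)+Cr\big)r^\alpha,$$
and $\alpha(\alpha-n)<n+1$ both for $\alpha=s$ and for $\alpha=-\frac12$. For the remaining term, let $\kappa:=\frac1s-\frac1{n+1}>0$. From \eqref{Met}, $r\leq\phi_0^{1/s}$ and $|z-p|\leq\phi_0^{1/(2n+2)}$, we get
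\begin{align*}
\left|\nabla|z-p|^{2n+2}\right|_w&\leq Cr^{1/2}|z-p|^{2n+1}\leq C\phi_0^{1+\kappa/2},\\
\left|\dd|z-p|^{2n+2}\right|_w&\leq Cr|z-p|^{2n}\leq C\phi_0^{1+\kappa}.
\end{align*}
As $\sup_W\phi_0\to0$ when $R\to0$, this proves \eqref{Lin}.

\smallskip\noindent$\bullet$ \emph{Choice of $\epsilon$.}
With $y:=\lambda\phi/(1+\lambda\phi)$, we have $\epsilon y\leq\min(\epsilon,v)$ and
$$v_{\ib}=\epsilon y\frac{\phi_{\ib}}{\phi}-\epsilon y^2\frac{\phi_i\phi_{\bar j}}{\phi^2}.$$
So \eqref{Lin} gives $\Delta_wv\leq\mu v$ and $|\dd v|_w\leq C\min(\epsilon,v)$, with $C$ independent of $\lambda$. (This independence is the reason for the logarithm.) Fix $\epsilon$ such that $C\epsilon\leq\frac12$ and $\mu':=\mu+C^2\epsilon<n+1$. Then $w\pm v$ are strictly plurisubharmonic, and by \eqref{Tay},
\begin{equation}\label{Bar}
\pm\Log\frac{\Det(w_{\ib}\pm v_{\ib})}{\Det(w_{\ib})}\leq\mu'v.
\end{equation}

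\smallskip\noindent$\bullet$ \emph{Choice of $\lambda$.}
We have $v\geq\epsilon\Log(1+\lambda R^{2n+2})$ on $\Sigma$ and, by concavity, $v\geq\epsilon r^s\Log(1+\lambda)$ on $W$. Since $|F|\leq Cr^s$, we can fix $\lambda$ such that
$$|u|\leq v\ \text{ on }\Sigma,\qquad|F|\leq(n+1-\mu')v\ \text{ on }W.$$

\smallskip
Suppose now that one of the two functions $\pm u-v$ is positive somewhere on $W$. It is nonpositive on $\Sigma$, and it tends to $-\infty$ at $\partial\Omega$ because $\tau>0$. So it has a positive interior maximum. At that point, \eqref{Max} compares $g$ with $w\pm v$, and \eqref{Equ} and \eqref{Bar} give
$$\pm(n+1)u\leq\mu'v+|F|\leq(n+1)v.$$
This is a contradiction. Hence $|u|\leq v$ on $W$.
\end{proof}

\subsection{Interior estimate}

We show that uniform convergence of solutions to a smooth strictly plurisubharmonic limit implies smooth convergence. The domain $\Omega$ plays no role here.

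\begin{lem}\label{Flat}
Let $\epsilon_\nu\to0^+$, and let $G_\nu=|z|^2+\epsilon_\nu h_\nu$ be smooth and strictly plurisubharmonic on $\overline{B(0,1)}$. Assume that $|h_\nu|\leq1$ and that the oscillation of $\Log\Det((G_\nu)_{\ib})$ is $o(\epsilon_\nu)$. Then a subsequence of $(h_\nu)$ converges uniformly on $\overline{B(0,1/2)}$ to a function $h$, and $|h-Q|\leq C|z|^3$ for a polynomial $Q$ of degree at most $2$, with $C$ depending only on $n$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Flat}]
$\bullet$ \emph{Equicontinuity.} Write $\epsilon=\epsilon_\nu$, with $\nu$ large, and let $N:=100n$. Given $|a|\leq\frac12$, let $(x,y)$ be a maximum point on $\overline{B(0,1)}\times\overline{B(0,1)}$ of
$$\Phi(x,y):=(1-16\epsilon)h_\nu(x)-h_\nu(y)-16|x-a|^2-N|x-y|^{1/2}.$$
Since $\Phi(x,y)\geq\Phi(a,a)\geq-16\epsilon$, we have $16|x-a|^2+N|x-y|^{1/2}\leq2$. So $x$ and $y$ are interior points and $|x-y|\leq1$. Up to an affine function of $x$,
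$$\epsilon\Phi=\left((1-16\epsilon)G_\nu(x)-|x|^2\right)-\left(G_\nu(y)-|y|^2\right)-\epsilon N|x-y|^{1/2}.$$
Suppose that $x\neq y$. Set $e:=\frac{x-y}{|x-y|}$, $K:=\epsilon N|x-y|^{-3/2}\geq\epsilon N$, $S:=(1-16\epsilon)D^2G_\nu(x)$ and $S':=D^2G_\nu(y)$. The second derivatives of $\Phi$ in the directions $(\xi,\xi)$, $(e,-e)$ and $(\xi,0)$ are nonpositive for all $\xi$, which gives respectively
$$S'-S\geq0,\qquad(S'-S)(e,e)\geq K,\qquad S\leq\left(2+\tfrac K2\right)I.$$
The corresponding complex Hessians $H$ and $H'$ thus satisfy $H'-H\geq0$, $\Tr(H'-H)\geq\frac K4$ and $0<H\leq(1+\frac K4)I$. Consequently
$$\frac{\Det H'}{\Det H}\geq1+\Tr\left(H^{-1}(H'-H)\right)\geq1+\frac K{4+K}\geq1+\frac{\epsilon N}{4+\epsilon N}=1+25n\epsilon+o(\epsilon).$$
By hypothesis, the left-hand side is $(1-16\epsilon)^{-n}e^{o(\epsilon)}=1+16n\epsilon+o(\epsilon)$. This is impossible for $\nu$ large, independently of $a$. So $x=y$, and $\max\Phi\leq16\epsilon$. The inequality $\Phi(a,\cdot)\leq16\epsilon$ gives
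$$h_\nu(a)-h_\nu(z)\leq N|a-z|^{1/2}+32\epsilon_\nu\qquad\text{for }|a|,|z|\leq\tfrac12.$$
By the Arzelà-Ascoli theorem, a subsequence converges uniformly on $\overline{B(0,1/2)}$ to a function $h$.

\smallskip\noindent$\bullet$ \emph{The limit.} After a further extraction, the functions $\epsilon_\nu^{-1}\Log\Det((G_\nu)_{\ib})$ tend uniformly to a constant $\gamma\in[-\infty,+\infty]$. Let $\chi$ be smooth and let $h-\chi$ have a local maximum at $x\in B(0,1/2)$. Adding $|z-x|^4$ to $\chi$ makes this maximum strict, and then $G_\nu-(|z|^2+\epsilon_\nu\chi)$ has local maxima at points tending to $x$. By \eqref{Max} and \eqref{Tay}, $\gamma\leq\Tr(\chi_{\ib}(x))$. In the same way, $\gamma\geq\Tr(\chi_{\ib}(x))$ at a local minimum.

Taking $\chi=\pm9|z|^2$ shows that $|\gamma|\leq9n$. The two inequalities then say that $h-\frac\gamma n|z|^2$ is harmonic in the viscosity sense. It is therefore harmonic, by comparison with its Poisson integral. Since it is bounded by $4$, the Taylor polynomial $Q$ of $h$ at $0$ has the required property.
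\end{proof}

\begin{prop}\label{Stab}
Let $(g_\nu)$ be solutions on a ball $B$ that converge uniformly to a smooth strictly plurisubharmonic function $g_\infty$. Then $g_\nu\to g_\infty$ in $\Cl^\infty$ on compact subsets of $B$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Stab}]
All polynomials below are real and of degree at most $2$. Let $\mathcal{P}_M$ be the set of polynomials $P$ whose coefficients are bounded by $M$ and such that $(P_{\ib})\geq M^{-1}I$.

\smallskip\noindent$\bullet$ \emph{One step.} We claim that there are $\theta,\rho_0\in\,]0,1[$, depending only on $n$ and $M$, such that for $\rho\leq\rho_0$, $P\in\mathcal{P}_M$ and any solution $f$,
\begin{equation}\label{Step}
|f-P|\leq\rho^{5/2}\text{ on }\overline{B(0,\rho)}\quad\Longrightarrow\quad|f-P'|\leq(\theta\rho)^{5/2}\text{ on }\overline{B(0,\theta\rho)}
\end{equation}
for some polynomial $P'$. Indeed, fix a small $\theta$ and suppose that there is a sequence of counterexamples $(f,P,\rho)$ with $\rho\to0$. Choose complex linear maps $L$ with $((P\circ L)_{\ib})=M^{-1}I$, so that $\|L\|\leq1$ and $\|L^{-1}\|\leq C$. Set
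$$h(z):=\rho^{-5/2}(f-P)(\rho Lz),\qquad\epsilon:=M\rho^{1/2}.$$
Then $|z|^2+\epsilon h$ has the same complex Hessian as $M\rho^{-2}f(\rho Lz)$. The logarithm of its determinant is $(n+1)f(\rho Lz)$ plus a constant, so its oscillation on the unit ball is $O(\rho)=o(\epsilon)$. Let $Q$ be given by Lemma \ref{Flat}, and let $P'(z):=P(z)+\rho^{5/2}Q(L^{-1}z/\rho)$. Along a subsequence,
$$|f-P'|\leq\left(C\theta^3+o(1)\right)\rho^{5/2}\quad\text{on }\overline{B(0,\theta\rho)},$$
where $C$ depends only on $n$ and $M$. This is a contradiction if $\theta$ was chosen with $C\theta^3<\theta^{5/2}$.

\smallskip\noindent$\bullet$ \emph{Iteration.} In \eqref{Step} we have $|P'-P|\leq2\rho^{5/2}$ on $B(0,\theta\rho)$, so the coefficients of $P'-P$ are at most $C\rho^{1/2}$. Let $B'\Subset B$ be a ball. Choose $M$ such that the Taylor polynomials $P_{a,0}$ of $g_\infty(a+\cdot)$, $a\in B'$, lie in $\mathcal{P}_{M/2}$. Fix a small $\rho$ and set $\rho_m:=\theta^m\rho$. For $\nu$ large and all $a\in B'$, the inequality
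$$|g_\nu(a+\cdot)-P_{a,m}|\leq\rho_m^{5/2}\quad\text{on }\overline{B(0,\rho_m)}$$
holds with $m=0$. By \eqref{Step}, we obtain successively polynomials $P_{a,m}$, depending on $\nu$, for which it holds for every $m$. They stay in $\mathcal{P}_M$, because the total change in the coefficients is at most $C\sum\rho_m^{1/2}\leq C\rho^{1/2}$.

Since $g_\nu$ is smooth, $P_{a,m}$ tends to the Taylor polynomial of $g_\nu(a+\cdot)$ as $m\to\infty$. The latter thus lies in $\mathcal{P}_M$, and $|D^2g_\nu(a)-D^2P_{a,m}|\leq C\rho_m^{1/2}$. If $a,a'\in B'$ and $\rho_{m+1}<|a-a'|\leq\rho_m$, then $B(a,\rho_m)\cap B(a',\rho_m)$ contains a ball of radius $\rho_m/2$, whence $|D^2P_{a,m}-D^2P_{a',m}|\leq C\rho_m^{1/2}$. Therefore
$$|D^2g_\nu(a)-D^2g_\nu(a')|\leq C|a-a'|^{1/2}.$$
So $(g_\nu)$ is bounded in $\Cl^{2+1/2}(B')$, with $((g_\nu)_{\ib})\geq M^{-1}I$ for $\nu$ large. By \eqref{MA}, each first derivative $f$ of $g_\nu$ satisfies $\Delta_{g_\nu}f=(n+1)f$. Repeated use of Proposition \ref{Sch} bounds all derivatives of $g_\nu$ on compact sets, and the result follows.
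\end{proof}

\subsection{Proof of Theorems \ref{Reg} and \ref{Curv}}

Fix $\delta\in\,]0,1[$ and let $s:=n+\delta$. Consider any sequence of points $p\in\Omega$ tending to $q$; we omit its index. Let $t:=r(p)$, and choose an orthonormal basis $e_1,\dots,e_n$ of $\mathbb{C}^n$ whose first $n-1$ vectors span the kernel of $\partial r(p)$. After extraction, these bases converge. For $\zeta=(\zeta',\zeta_n)$, set
$$T(\zeta):=p+\sqrt t\,\sum_{m<n}\zeta_me_m+t\zeta_ne_n,$$
$$\hat r:=\frac{r\circ T}t,\qquad\hat w:=-\Log\hat r,\qquad\hat g:=g\circ T+\Log t,\qquad\hat u:=u\circ T=\hat g-\hat w.$$
On the unit ball, the derivatives of $\hat r$ of orders $3$ to $n+3$ are $O(\sqrt t)$, and so are the second derivatives that involve $\zeta_n$ or $\bar\zeta_n$. Hence $\hat r$ converges there in $\Cl^{n+3}$ to
$$r_\infty(\zeta)=1+2\operatorname{Re}\left(\beta\zeta_n+Z(\zeta')\right)-\mathcal{L}(\zeta'),$$
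where $\beta\neq0$, $Z$ is a holomorphic quadratic form, and $\mathcal{L}$ is the Levi form of $-r$ at $q$, which is positive definite.

Take holomorphic coordinates $\xi$ with $|\xi'|^2=\mathcal{L}(\zeta')$ and $\xi_n=\frac12+\beta\zeta_n+Z(\zeta')$. Then
$$g_\infty:=-\Log r_\infty=-\Log\left(2\operatorname{Re}\xi_n-|\xi'|^2\right).$$
By the Cayley transform, $g_\infty$ is a potential of the metric of the unit ball induced by $-\Log(1-|z|^2)$. In particular $g_\infty$ is strictly plurisubharmonic and $\Theta_{g_\infty}=0$.

Fix a small ball $B$ centered at $0$ on which $r_\infty\geq\frac12$. For $p$ close to $q$, we have $T(B)\subset\Omega$, and $\hat g$ is a solution on $B$ because $|\Det T'|^2=t^{n+1}$. Proposition \ref{Dec} gives
\begin{equation}\label{Small}
\sup\nolimits_B|\hat u|\leq Ct^s.
\end{equation}
So $\hat g\to g_\infty$ uniformly on $B$, and by Proposition \ref{Stab},
\begin{equation}\label{Conv}
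\hat g\longrightarrow g_\infty\quad\text{in $\Cl^\infty$ on compact subsets of $B$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Reg}]
In the variable $\zeta$, equation \eqref{Equ} reads
$$\Tr\left(\mathcal{A}\,(\hat u_{\ib})\right)-(n+1)\hat u=-F\circ T,\qquad\mathcal{A}:=\int_0^1\left((1-\sigma)\hat w_{\ib}+\sigma\hat g_{\ib}\right)^{-1}d\sigma.$$
On a smaller ball, $\mathcal{A}$ converges in $\Cl^{n+1}$ to $((g_\infty)_{\ib})^{-1}$ by \eqref{Conv}. Moreover
$$F\circ T=\Log\left(1+t^{n+1}\hat r^{n+1}\,(b\circ T)\right)$$
is $O(t^{n+1})$ in $\Cl^{n+1}$. By Proposition \ref{Sch} with $m=n$ and by \eqref{Small}, $\hat u$ is $O(t^s)$ in $\Cl^{n+2}$ near $0$.

Let $E:=e^{-g}-r$. Since $E\circ T=t\hat r\,(e^{-\hat u}-1)$ and $\|(T')^{-1}\|\leq1/t$, we obtain
\begin{equation}\label{Der}
|D^mE(p)|\leq C\,r(p)^{n+1+\delta-m},\qquad0\leq m\leq n+2.
\end{equation}
We have shown that every sequence tending to $q$ has a subsequence along which \eqref{Der} holds with some $C$. Hence \eqref{Der} holds with a single constant on $\Omega\cap V$, for a small ball $V$ centered at $q$.

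Let $f$ be a derivative of $E$ of order at most $n+1$. Then $|f|\leq Cr^\delta$ and $|Df|\leq Cr^{\delta-1}$ on $\Omega\cap V$. Let $\ell$ be a Lipschitz constant of $r$ on $V$, and let $x,y\in\Omega\cap V$. If $r(x)\geq2\ell|x-y|$, then $r\geq r(x)/2$ on the segment $[x,y]$, and
$$|f(x)-f(y)|\leq Cr(x)^{\delta-1}|x-y|\leq C|x-y|^\delta.$$
Otherwise $r(x),r(y)\leq3\ell|x-y|$, and $|f(x)|+|f(y)|\leq C|x-y|^\delta$. So $f$ is Hölder of exponent $\delta$ and extends to the closure. As $r\in\Cl^{n+3}$, we conclude that $e^{-g}=r+E\in\Cl^{n+1+\delta}(\overline{\Omega\cap V})$.

It remains to make the neighborhood independent of $\delta$. Fix a ball $U$ centered at $q$ such that the hypotheses of the theorem hold at every point of $\partial\Omega\cap\overline U$. For each $\delta$, what precedes applies at each of these points, and $g$ is smooth in $\Omega$. By compactness of $\overline{\Omega\cap U}$, we get $e^{-g}\in\Cl^{n+1+\delta}(\overline{\Omega\cap U})$ for all $\delta\in\,]0,1[$, hence also for $\delta=0$.
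\end{proof}

\begin{proof}[Proof of Theorem \ref{Curv}]
The quantity $\Theta$ is invariant under holomorphic changes of coordinates, and it depends continuously on the $4$-jet of the potential. So \eqref{Conv} gives
$$\Theta_g(p)=\Theta_{\hat g}(0)\longrightarrow\Theta_{g_\infty}(0)=0.$$
This holds along a subsequence of every sequence tending to $q$, which proves the theorem.
\end{proof}

\end{document}
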